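\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}

\theoremstyle{plain}
\newtheorem{Proposition}{Proposition}[subsection]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Corollary}[Proposition]{Corollary}
\newtheorem*{Theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{Definition}[Proposition]{Definition}
\newtheorem{Examples}[Proposition]{Examples}
\newtheorem{Remark}[Proposition]{Remark}
\numberwithin{equation}{subsection}

\begin{document}

\title{Analytic Lucas formulas and the size of automata for diagonals modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

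\begin{abstract}
We show that every sequence of geometric origin is a coordinate of a vector of sequences $\bv$ which satisfies, for almost all primes $p$, exact identities $\bv(pn+r)=\Phi_r(n)\bv(n)$ with $\Phi_r$ a $p$-adic analytic function of $n$. This extends the congruences of Lucas and Gessel to all powers of $p$, with matrices whose size does not depend on the power. For diagonals of rational functions we prove a congruence form of these identities at every prime not dividing the constant term of the denominator.

It follows that a diagonal reduced modulo a prime power $m$ is generated by an automaton with at most $m^{C}$ states, where $C$ depends only on the diagonal. The previous bounds were superpolynomial in $m$, even for algebraic series.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Diagonals and Lucas congruences}

Let $d\geq 1$ and $P,Q\in\Z[x_0,\ldots,x_d]$ with $Q(0)\neq0$. The diagonal of $P/Q$ is the sequence
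\begin{equation}\label{eq:diag}
a(n)=[x_0^n\cdots x_d^n]\,\frac{P}{Q},\qquad n\geq0 .
\end{equation}
The coefficients of an algebraic power series over $\Q$ form a diagonal \cite{Fur}, and so do the Ap\'ery numbers $A(n)=\sum_k\binom nk^2\binom{n+k}k^2$. Diagonals belong to the larger class of sequences whose generating series satisfies a Gauss--Manin system \cite{Chr}. We call such sequences \emph{geometric}; the precise property that we use is in Definition \ref{def:geom}.

Many of these sequences satisfy congruences which remove the last digit of the index in base $p$. For $0\leq r<p$, Gessel \cite{Ges} proved
\begin{equation}\label{eq:gessel}
A(pn+r)\equiv A(r)A(n)\bmod p,\qquad A(pn+r)\equiv\big(A(r)+pnA'(r)\big)A(n)\bmod p^2,
\end{equation}
for suitable rational numbers $A'(r)$. The first congruence is the analogue of the theorem of Lucas on binomial coefficients. In the second one, the multiplier has begun to depend on $n$.

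\subsection{The question of higher powers of $p$}

Denef and Lipshitz \cite{DL} proved that (\ref{eq:diag}) reduced modulo $p^\alpha$ is $p$-automatic whenever $p\nmid Q(0)$. Equivalently, it is a coordinate of a vector $\bv$ satisfying $\bv(pn+r)\equiv M_r\bv(n)$ with constant matrices $M_r$. This is called a $p$-linear scheme \cite{RZ,Beu}. The size of the matrices grows with $\alpha$, so these congruences have no limit as $\alpha\to\infty$.

Two questions follow. Does the pattern (\ref{eq:gessel}) persist for all $\alpha$ and all geometric sequences, with matrices of fixed size which depend on $n$? And how does the number of states of the minimal automaton grow with the modulus $p^\alpha$?

For the second question, the bounds of \cite{DL,RY1} are doubly exponential in $\alpha$. The best bounds known to us are those of Rowland and Yassawi \cite{RY2}. They have the form $p^{O(\alpha^3)}$ for algebraic series, under mild conditions. For diagonals, the exponent of $p$ is a polynomial in $\alpha$ whose degree increases with $d$. We answer the first question affirmatively, and we show that in the second one the exponent can be taken linear in $\alpha$.

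\subsection{Summary of the paper}

A Frobenius structure relates a solution $y(z)$ of a differential system to $y(z^p)$ through a matrix of overconvergent functions. This matrix has poles of unbounded order, so it couples the coefficient of index $pn+r$ to all the coefficients of index at most about $n$. However, the differential system lets us trade a pole for a derivation, and on Taylor coefficients the derivation $z\,d/dz$ is multiplication by $n$. Thus the expansion of Frobenius into polar parts becomes a power series in $n$, acting on a fixed finite set of sequences. We carry this out in \S3, after the preliminaries of \S2.

That argument omits finitely many primes, and these include the small primes for which automata are usually computed. For diagonals we give a second argument, which needs no hypothesis of good reduction. In \S4 we show that the diagonals with a pole of order $\alpha$ along $Q=0$ are obtained from finitely many series by differential operators whose degree, and the valuation of whose denominators, are $O(\alpha)$. In \S5 we restrict to a residue class modulo $p^{O(\alpha)}$. There $n$ acts as a scalar, and only a bounded number of generators survive. In \S6 we count states.

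\subsection{Main result and applications}

We write $\ord_p$ for the valuation normalised by $\ord_pp=1$.

\begin{Theorem}
\emph{(i) (analytic formula)} Let $a$ be a geometric sequence. There are an integer $\kappa$ and a finite column $\bv=(v_1,\ldots,v_R)$ of geometric sequences, with $v_1=a$, such that the following holds for all sufficiently large primes $p$. For each $0\leq r<p$ there is a matrix $\Phi_r(X)$ of power series over $\Q_p$, convergent for $\ord_pX>-1+\kappa/(p-1)$, such that
\begin{equation}\label{eq:analytic}
\bv(pn+r)=\Phi_r(n)\,\bv(n)\qquad\text{for all }n\geq0 .
\end{equation}

\emph{(ii) (congruences of bounded size)} Let $a$ be the diagonal (\ref{eq:diag}). There is an integer $C$, depending only on $P$ and $Q$, such that the following holds for every prime $p\nmid Q(0)$ and every $\alpha\geq1$. There are a column $\bv$ of $R\leq C$ sequences with values in $\Z/p^\alpha\Z$, with $v_1=a\bmod p^\alpha$, and maps $\Phi_r:\Z/p^{C\alpha}\Z\to M_R(\Z/p^\alpha\Z)$, $0\leq r<p$, such that
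\begin{equation}\label{eq:bounded}
\bv(pn+r)=\Phi_r(n\bmod p^{C\alpha})\,\bv(n)\qquad\text{for all }n\geq0 .
\end{equation}

\emph{(iii) (constant matrices)} With the same notation, $a\bmod p^\alpha$ is a coordinate of a $p$-linear scheme of size at most $C\alpha$.
\end{Theorem}

Instances of (\ref{eq:analytic}) were known. For the central binomial coefficients it is a property of Morita's $p$-adic Gamma function. For harmonic numbers it is due to Boyd \cite[Theorem 5.2]{Boyd}. For multiple harmonic sums, Jarossay \cite{Jar} obtained it by comparing Taylor coefficients in the Frobenius equation of the KZ connection. We make the same comparison for an arbitrary connection. The second congruence of (\ref{eq:gessel}) was extended to the fifteen sporadic Ap\'ery-like sequences by Straub \cite{Str}, and higher congruences for these sequences are the subject of \cite{HGL}. Modulo $p$, Frobenius structures are used in a similar way in \cite{VM}. Part (i) is also a form, for Taylor coefficients, of the Boyarsky principle of Dwork and Loeser \cite{Dw,Loe}, according to which Frobenius varies analytically with a multiplicative character. Part (iii) improves the schemes of Beukers \cite{Beu}, whose size is a polynomial in $\alpha$ of degree increasing with the number of variables.

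The application is Corollary \ref{cor:auto}: \emph{for every prime power $m$ prime to $Q(0)$, the sequence $a\bmod m$ is generated by an automaton with at most $m^{C'}$ states, for both orders of reading the digits, where $C'$ depends only on $P$ and $Q$.} For algebraic series with integer coefficients, no prime has to be excluded (Corollary \ref{cor:alg}). The order of growth cannot be improved in general. For prime moduli such bounds were known, with good explicit exponents \cite{Bri,ABC}.

We do not prove (\ref{eq:analytic}) at the finitely many excluded primes, and we do not determine the best exponent $C'$ for a given sequence.

\section{Setting for the analytic formula}

This section fixes the class of sequences in (i), recalls a bound on the poles of Frobenius, and proves an elementary estimate used throughout. We identify a Laurent series $f=\sum f(n)z^n$ with the sequence of its coefficients. We put $\theta=z\,d/dz$ and
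\[
\Lambda_rf=\sum_nf(pn+r)z^n\qquad(0\leq r<p).
\]
Thus $\Lambda_r\big(f(z)g(z^p)\big)=(\Lambda_rf)\,g$.

\subsection{Review on Frobenius structures}

Let $\Delta\in\Z[z]$ be non-constant and squarefree, with $\Delta(0)\neq0$, and let $\mathcal O=\Q[z^{\pm1},1/\Delta]$. Consider a system
\begin{equation}\label{eq:system}
\theta y=Ay,\qquad A\in M_\rho(\mathcal O),
\end{equation}
which has regular singularities and rational exponents at all points of $\mathbb P^1$. Let $\mathcal O_p^\dagger$ be the weak completion of $\Z_p[z^{\pm1},1/\Delta]$, tensored with $\Q$.

\begin{Definition}\label{def:geom}
A Frobenius structure on (\ref{eq:system}) at $p$ is a matrix $B\in GL_\rho(\mathcal O_p^\dagger)$ such that
\begin{equation}\label{eq:frob}
\theta B=AB-p\,B\,A(z^p).
\end{equation}
A sequence is \emph{geometric} if it is the sequence of coefficients of $ey$, where $e\in\mathcal O^\rho$ is a row and $y\in\Q((z))^\rho$ solves a system as above which has a Frobenius structure at all but finitely many primes.
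\end{Definition}

Gauss--Manin systems of smooth families over a dense open subset of $\mathbb P^1_\Q$ have these properties, after enlarging $\Delta$. See \cite{Ka1} for the singularities and \cite{Bth,Shi} for the Frobenius structure. So diagonals are geometric \cite{Chr}. So are multiple harmonic sums \cite{Del}.

Multiplying $B$ by a power of $p$, we assume that its Gauss norm is at most $1$. We use the following theorem of Kedlaya and Tuitman \cite[Theorem 2.1 and Corollary 2.6]{KT}.

\begin{Proposition}\label{prop:KT}
There is an integer $c_0\geq0$, depending only on (\ref{eq:system}), with the following property. For all large $p$, such a Frobenius structure can be written $B=\sum_{m\geq0}p^mB_m$, where $B_m$ has entries in $\Z_p[z^{\pm1},1/\Delta]$ whose poles have order at most $c_0p$ at $0$ and $\infty$, and at most $pm+O(\log(m+2))$ at the zeros of $\Delta$. The implied constant may depend on $p$ and $B$.
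\end{Proposition}

In particular, the entries of $B$ lie in $\Z_p((z))$.

\subsection{Products of consecutive values of a polynomial}

\begin{Lemma}\label{lem:val}
Let $b\in\Z[X]$ be non-zero, of degree $\kappa$ and with leading coefficient $\lambda$. Let $I$ be a set of $J$ consecutive integers, and put $\beta=\ord_p\lambda+\kappa/(p-1)$.

\emph{(a)} For every $s\in\Z$ there is a subset $I_0\subset I$ with at most $\kappa$ elements such that
\[
\sum_{l\in I\setminus I_0}\ord_pb(s+l)\leq\beta J .
\]

\emph{(b)} If $I\subset[-M,M]$ and $b$ has no zero in $I$, then $\ord_p\prod_{l\in I}b(l)\leq\beta J+c\log(M+2)$, where $c$ depends only on $b$.
\end{Lemma}

\begin{proof}
(a) For each root $\xi\in\overline{\Q}_p$ of $b$, choose $l_\xi\in I$ for which $\ord_p(s+l_\xi-\xi)$ is maximal. Let $I_0$ be the set of the $l_\xi$. For $l\neq l_\xi$ the ultrametric inequality gives $\ord_p(s+l-\xi)\leq\ord_p(l-l_\xi)$. The product of the $l-l_\xi$ over $l\in I\setminus\{l_\xi\}$ divides $(J-1)!$, whose valuation is at most $J/(p-1)$. Sum over the roots.

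(b) Apply (a) with $s=0$, and use $\ord_pb(l)\leq\log_2|b(l)|$ for $l\in I_0$.
\end{proof}

Note that $\beta$ is bounded independently of $p$.

\section{The analytic Lucas formula}

We exchange poles for derivations (\S3.1), we bound the poles of the series $\Lambda_rB$ (\S3.2), and we deduce part (i) of the theorem (\S3.3). Throughout the section $a=ey$ is as in Definition \ref{def:geom}.

\subsection{Reduction of poles}

For a row $\epsilon\in\mathcal O^\rho$ put $\nabla\epsilon=\theta\epsilon+\epsilon A$. Then $\theta(\epsilon y')=(\nabla\epsilon)y'$ for every solution $y'$ of (\ref{eq:system}).

Let $S$ be the divisor of zeros of $\Delta$, and let $Z=(0)+(\infty)+S$. Since the singularities are regular, $\mathcal O^\rho$ extends to a vector bundle $\mathcal E$ on $\mathbb P^1_\Q$ on which the connection has logarithmic poles along $Z$. We spread out these data over $\Z[1/N]$, where $N$ is divisible by $\Delta(0)$, by the leading coefficient of $\Delta$ and by its discriminant. Enlarging $N$, we find $c_1\geq0$ such that
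\begin{equation}\label{eq:compare}
\mathcal O_{\mathbb P^1}(-c_1Z)^\rho\subset\mathcal E\subset\mathcal O_{\mathbb P^1}(c_1Z)^\rho\qquad\text{over }\Z[1/N].
\end{equation}
Fix $c_2\geq c_0+c_1+2$, and put
\[
E_j=H^0\big(\mathbb P^1_{\Z[1/N]},\ \mathcal E(c_2(0)+c_2(\infty)+jS)\big).
\]
These are finite free $\Z[1/N]$-modules. As $\theta$ is a logarithmic vector field at $0$ and $\infty$, we have $\nabla E_j\subset E_{j+1}$. We take $c_2$ so large that $e\in E_j\otimes\Q$ for large $j$. Let $\kappa=\rho\deg\Delta$.

\begin{Proposition}\label{prop:poles}
There are an integer $j_0$ and a polynomial $b\in\Z[X]$ of degree $\kappa$, with no zero in $[j_0,\infty)$ and with leading coefficient invertible in $\Z[1/N]$, such that for all $j\geq j_0$
\[
b(j_0)b(j_0+1)\cdots b(j-1)\,E_j\subset\sum_{i=0}^{j-j_0}\nabla^iE_{j_0}.
\]
\end{Proposition}

\begin{proof}
Let $W=H^0(\mathcal E|_S)$, a free $\Z[1/N]$-module of rank $\kappa$. By Serre's vanishing theorem, multiplication by $\Delta^j$ identifies $E_j/E_{j-1}$ with $W$ for large $j$. For a local section $\epsilon$ of $\mathcal E$ near $S$,
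\[
\nabla(\Delta^{-j}\epsilon)=\Delta^{-j-1}\big(\Delta\nabla\epsilon-j\,(\theta\Delta)\,\epsilon\big).
\]
So the map $E_j/E_{j-1}\to E_{j+1}/E_j$ induced by $\nabla$ is the endomorphism $T-j\,\theta\Delta$ of $W$, where $T$ is induced by $\Delta\nabla$ and is independent of $j$. The function $\theta\Delta=z\Delta'$ is a unit on $S$. Hence $\det(T-X\,\theta\Delta)$ has degree $\kappa$ and an invertible leading coefficient. Multiply it by a power of $N$ to obtain $b\in\Z[X]$.

For large $j$ we have $b(j)\neq0$, and $b(j)E_{j+1}\subset E_j+\nabla E_j$ by Cramer's rule. The proposition follows by induction on $j$.
\end{proof}

We enlarge $j_0$ so that $e\in E_{j_0}\otimes\Q$.

\subsection{The poles of the sections of Frobenius}

From now on $p$ is large. In particular $p\nmid N$, $p\geq c_1+c_2$, $p>\kappa+1$, and there is a Frobenius structure $B$ to which Proposition \ref{prop:KT} applies. The operator $\Lambda_r$ divides orders of poles by $p$, in the following sense.

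\begin{Proposition}\label{prop:section}
Let $\epsilon\in E_{j_0}$ and $0\leq r<p$. Then $\Lambda_r(\epsilon B)=\sum_{m\geq0}p^me_m$ in $\Z_p((z))^\rho$, with $e_m\in E_{j(m)}\otimes\Z_p$ and $j_0\leq j(m)\leq m+O(\log(m+2))$.
\end{Proposition}

\begin{proof}
Put $t=c_0p+c_1+c_2$. By (\ref{eq:compare}) and Proposition \ref{prop:KT},
\[
\epsilon B_m=z^{-t}\,\Delta^{-pl}\,F_m,
\]
where $1\leq l=l(m)\leq m+O(\log(m+2))$, and $F_m$ is a row of polynomials over $\Z_p$ of degree at most $2t+pl\deg\Delta$.

Write $\Delta(z)^p=\Delta(z^p)-pG$, with $G\in\Z[z]$ of degree at most $p\deg\Delta$. Then
\[
\Delta(z)^{-pl}=\sum_{i\geq0}\binom{l+i-1}{i}\,p^i\,G^i\,\Delta(z^p)^{-l-i},
\]
and therefore
\[
\Lambda_r(\epsilon B_m)=\sum_{i\geq0}\binom{l+i-1}{i}\,p^i\,\Delta^{-l-i}\,\Lambda_r\big(z^{-t}F_mG^i\big).
\]
The term of index $i$ has poles of order at most $l+i$ on $S$. At $0$ and at $\infty$ its poles have order at most $(t+p-1)/p\leq c_0+2\leq c_2-c_1$. By (\ref{eq:compare}) it lies in $p^iE_{l+i+c_1}\otimes\Z_p$. Multiply by $p^m$, sum over $m$, and group the terms according to the value of $m+i$.
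\end{proof}

\subsection{Application to the Taylor coefficients}

We now prove equation (\ref{eq:analytic}).

\begin{proof}
Let $\epsilon_1,\ldots,\epsilon_h$ be a basis of $E_{j_0}$. Let $y_1,\ldots,y_g$ be a basis of the $\Q$-vector space $\mathcal Y$ of solutions of (\ref{eq:system}) in $\Q((z))^\rho$. Define $v_{ik}=\epsilon_iy_k$. These sequences are geometric and independent of $p$, and $a$ is a rational linear combination of them.

(a) The space of solutions in $\Q_p((z))^\rho$ is $\mathcal Y\otimes\Q_p$. Indeed, applying a $\Q$-linear form $\Q_p\to\Q$ to the coefficients of such a solution gives an element of $\mathcal Y$. By (\ref{eq:frob}), the map
\[
y'\longmapsto\phi y'=B(z)\,y'(z^p)
\]
is an endomorphism of $\mathcal Y\otimes\Q_p$. It is injective, because $\det B\neq0$. Hence $y_k=\sum_l\gamma_{kl}\,\phi y_l$ with $\gamma_{kl}\in\Q_p$.

(b) Fix $i$ and $r$, and apply Proposition \ref{prop:section} to $\epsilon_i$. Let $\delta_m=b(j_0)\cdots b(j(m)-1)$. By Proposition \ref{prop:poles},
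\[
\delta_me_m=\sum_{u=1}^hL_{mu}(\nabla)\,\epsilon_u,\qquad L_{mu}\in\Z_p[X],\quad\deg L_{mu}\leq j(m).
\]
For any solution $y'$ we have $\Lambda_r(\epsilon_i\,\phi y')=\Lambda_r(\epsilon_iB)\,y'$, and $(L(\nabla)\epsilon_u)\,y'=L(\theta)(\epsilon_uy')$. Taking the coefficient of $z^n$, we obtain
\begin{equation}\label{eq:coeff}
(\epsilon_i\,\phi y')(pn+r)=\sum_{u=1}^h\varphi_{iu}(n)\,(\epsilon_uy')(n),\qquad\varphi_{iu}(X)=\sum_{m\geq0}\frac{p^m}{\delta_m}\,L_{mu}(X).
\end{equation}
The interchange of sums is legitimate: the $e_m$ have poles of bounded order at $0$, so only finitely many coefficients of $y'$ are involved.

(c) Lemma \ref{lem:val}(b) gives $\ord_p\delta_m\leq\kappa m/(p-1)+O(\log(m+2))$. If $\ord_pX\geq-\eta$ with $\eta\geq0$, the $m$-th term of $\varphi_{iu}(X)$ thus has valuation at least
\[
m\Big(1-\frac{\kappa}{p-1}-\eta\Big)-O(\log(m+2)).
\]
So $\varphi_{iu}$ is a power series converging for $\ord_pX>-1+\kappa/(p-1)$.

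By (a) and (\ref{eq:coeff}),
\[
v_{ik}(pn+r)=\sum_{u,l}\gamma_{kl}\,\varphi_{iu}(n)\,v_{ul}(n).
\]
Adjoining $a$ to the $v_{ik}$ as a first coordinate gives (\ref{eq:analytic}).
\end{proof}

\begin{Examples}
(i) Let $p$ be odd and $k=pn+r$. In terms of Morita's function $\Gamma_p$,
\[
\binom{2k}{k}=-\frac{\Gamma_p(2k+1)}{\Gamma_p(k+1)^2}\,\big(p(2n+1)\big)^{\lfloor2r/p\rfloor}\binom{2n}{n}.
\]
This is (\ref{eq:analytic}) with $R=1$.

(ii) For the harmonic numbers $H_n$ one can take $\bv(n)=(H_n,1)$. The case $r=0$ is then Boyd's formula $H_{pn}=H_n/p+\sum_{j\geq1}c_j\,(pn)^j$, with $c_j\in\Q_p$. It shows that $\Phi_r$ need not have integral coefficients when $a$ has denominators.
\end{Examples}

\section{Setting for the congruences at all primes}

We turn to the diagonal (\ref{eq:diag}). We first place all its subsequences $a(p^en+r)$ in a module of diagonals (\S4.1), and then give generators for that module (\S4.2). In this section and the next, $c,c',\ldots$ denote positive integers which depend only on $P$ and $Q$. In particular they do not depend on $p$ or $\alpha$.

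\subsection{A module stable under the operators $\Lambda_r$}

Let $h\geq1$ bound the degree of $P$ and of $Q$ in each variable.

\begin{Definition}
For $j\geq1$, let $\mathcal M_j$ be the group of diagonals of the fractions $F/Q^j$, where $F\in\Z[x_0,\ldots,x_d]$ has degree at most $jh$ in each variable. For $p\nmid Q(0)$, let $\mathcal K_\alpha$ be the image of $\sum_{j=1}^\alpha p^{j-1}\mathcal M_j$ in the group of sequences with values in $\Z/p^\alpha\Z$.
\end{Definition}

We have $a\in\mathcal M_1\subset\mathcal M_2\subset\cdots$. The next lemma is standard; see \cite{DL,BV,Beu} for variants.

\begin{Lemma}\label{lem:stable}
The module $\mathcal K_\alpha$ is stable under $\Lambda_0,\ldots,\Lambda_{p-1}$.
\end{Lemma}

\begin{proof}
Write $Q(x)^p=Q(x^p)-pG$, and let $l=\lceil j/p\rceil$. In $\Z_p[[x_0,\ldots,x_d]]$,
\[
\frac F{Q^j}=\sum_{i\geq0}\binom{l+i-1}{i}\,p^i\,\frac{F\,Q^{pl-j}\,G^i}{Q(x^p)^{l+i}}.
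\]
The $i$-th numerator has degree at most $p(l+i)h$ in each variable. Keep the monomials whose exponents are all congruent to $r$ modulo $p$, divide by $(x_0\cdots x_d)^r$, and replace $x^p$ by $x$. This operation induces $\Lambda_r$ on diagonals, and it sends the $i$-th term to a fraction whose diagonal lies in $p^i\mathcal M_{l+i}\subset p^i\mathcal M_{j+i}$. Hence $\Lambda_r(p^{j-1}\mathcal M_j)$ is contained, modulo $p^\alpha$, in $\sum_ip^{j+i-1}\mathcal M_{j+i}$.
\end{proof}

\subsection{Finite generation with small denominators}

Put $z=x_0\cdots x_d$, and take $(x_1,\ldots,x_d,z)$ as coordinates, with partial derivatives $\partial_1,\ldots,\partial_d,\partial_z$. Let $\mathcal W$ be the Weyl algebra over $\Z$ in these coordinates. We use multi-indices for $x=(x_1,\ldots,x_d)$ and $\partial=(\partial_1,\ldots,\partial_d)$, and we put $E=\sum_{i=1}^dx_i\partial_i$. Let $\mathcal D_J$ be the group of integer linear combinations of the $z^k\partial_z^l$ with $k+l\leq J$.

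We need two theorems on holonomic modules. Let $q\in\Z[x,z]$ be non-zero.
\begin{itemize}
\item[(B1)] (Bernstein \cite{Ber}.) The module $\Q[x,z,1/q]$ is holonomic. There are a non-zero $b_1\in\Z[s]$ and $D\in\mathcal W[s]$ such that $b_1(s)q^s=D(s)q^{s+1}$.
\item[(B2)] (Existence of the $b$-function for a weight vector \cite[Theorem 5.1.2]{SST}.) For each element $u$ of a holonomic module, there is a non-zero $b_2\in\Z[s]$ such that $b_2(E)u=W_0u$, where $W_0\in\mathcal W$ is a combination of monomials $x^\beta\partial^\gamma z^k\partial_z^l$ with $|\beta|<|\gamma|$.
\end{itemize}
Here denominators have been cleared. These two results are the basis of the integration algorithm of Oaku and Takayama \cite{OT}. The proof below follows that algorithm and keeps track of what it divides by.

\begin{Proposition}\label{prop:gen}
There are D-finite series $f_1,\ldots,f_\nu\in\Z[1/Q(0)]((z))$ and non-zero integers $\delta_\alpha$, with $\ord_p\delta_\alpha\leq c\alpha$ for all $p$ and all $\alpha\geq1$, such that
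\[
\delta_\alpha\,\mathcal M_\alpha\subset\sum_{i=1}^\nu\mathcal D_{c\alpha}f_i .
\]
\end{Proposition}

\begin{proof}
The algebra $\mathcal W$ acts on the ring $\mathcal S=\Z[1/Q(0)][[x_0,\ldots,x_d]][1/z]$. For $G\in\mathcal S$, let $\Res G\in\Z[1/Q(0)]((z))$ be the coefficient of $(x_1\cdots x_d)^{-1}$ in the coordinates $(x,z)$; that is, $\Res G=\Diag(x_1\cdots x_dG)$. The map $\Res$ commutes with $z$ and $\partial_z$, and it vanishes on $\partial_i\mathcal S$ for $1\leq i\leq d$.

Let $q=(x_1\cdots x_d)^{h+1}Q$. This is an element of $\Z[x,z]$ and a unit of $\mathcal S$. Every element of $\mathcal M_\alpha$ has the form $\Res(Fq^{-\alpha})$, with $F\in\Z[x,z]$ of degree $O(\alpha)$.

(a) \emph{Lowering the order of the pole.} Choose $j_1\geq1$ such that $b_1(-j)\neq0$ for $j>j_1$, and put $u=q^{-j_1}$. For $\alpha>j_1$, (B1) gives
\[
\Big(\prod_{j_1<j\leq\alpha}b_1(-j)\Big)\,q^{-\alpha}=D(-\alpha)\cdots D(-j_1-1)\,u .
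\]
For $\alpha\leq j_1$ we have $q^{-\alpha}=q^{j_1-\alpha}u$. Let $\delta'_\alpha$ be the product of the $b_1(-j)$ above, equal to $1$ if it is empty. In both cases $\delta'_\alpha Fq^{-\alpha}=Wu$, with $W\in\mathcal W$ of total degree $O(\alpha)$.

Put $g_\bm=\Res(x^\bm u)$ for $\bm\in\Z_{\geq0}^d$. Integration by parts gives
\begin{equation}\label{eq:parts}
\Res\big(x^\beta\partial^\gamma z^k\partial_z^l\,u\big)=(-1)^{|\gamma|}\,\frac{\beta!}{(\beta-\gamma)!}\;z^k\partial_z^l\,g_{\beta-\gamma},
\end{equation}
where the right-hand side is $0$ unless $\gamma\leq\beta$. Therefore
\begin{equation}\label{eq:stepa}
\delta'_\alpha\,\mathcal M_\alpha\subset\sum_{|\bm|\leq c'\alpha}\mathcal D_{c'\alpha}\,g_\bm .
\end{equation}

(b) \emph{Lowering the degree.} Apply (B2) to $u$, multiply by $x^\bm$, and take $\Res$. For $G\in\mathcal S$ we have $\Res(x^\bm EG)=-(d+|\bm|)\Res(x^\bm G)$. Together with (\ref{eq:parts}), this gives
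\[
b_2(-d-|\bm|)\,g_\bm\in\sum_{|\bm'|<|\bm|}\mathcal D_{c''}\,g_{\bm'},
\]
where $c''$ bounds the degree of $W_0$. Choose $M_0\geq0$ such that $b_2(-d-t)\neq0$ for $t>M_0$. By induction on $M$, for $|\bm|\leq M$,
\begin{equation}\label{eq:stepb}
\Big(\prod_{M_0<t\leq M}b_2(-d-t)\Big)\,g_\bm\in\sum_{|\bm'|\leq M_0}\mathcal D_{c''M}\,g_{\bm'} .
\end{equation}

Take for the $f_i$ the series $g_{\bm'}$ with $|\bm'|\leq M_0$. Each is a power of $z$ times the diagonal of a rational function, so it is D-finite \cite{Lip}. Let $\delta_\alpha$ be $\delta'_\alpha$ times the product in (\ref{eq:stepb}) for $M=c'\alpha$. The inclusion follows from (\ref{eq:stepa}) and (\ref{eq:stepb}). The bound on $\ord_p\delta_\alpha$ follows from Lemma \ref{lem:val}(b).
\end{proof}

\section{The Lucas congruences at all primes}

We restrict $\mathcal K_\alpha$ to residue classes (\S5.1) and deduce parts (ii) and (iii) of the theorem (\S5.2). Here $p$ is any prime not dividing $Q(0)$. For $k\geq1$ and $s\in\Z$, let $T_{k,s}=\{n\geq0: n\equiv s\bmod p^k\}$, and let $\mathcal F_{k,s}$ be the module of all functions $T_{k,s}\to\Z_p$.

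\subsection{Restriction to a residue class}

On $T_{k,s}$, a recurrence with polynomial coefficients becomes, modulo $p^k$, a recurrence with constant coefficients. This is the counterpart of the fact that iterated Cartier operators annihilate exact forms modulo $p^k$ \cite{Ka2,BV}. We can solve the recurrence at a cost controlled by Lemma \ref{lem:val}. Near a root of its leading coefficient we add a generator instead of dividing.

\begin{Lemma}\label{lem:shift}
Let $f\in\Z[1/Q(0)]((z))$ be D-finite. There is an integer $c_f$, independent of $p$, with the following property. For all $k,J\geq1$ and $s\in\Z$, there is a submodule $\mathcal N\subset\mathcal F_{k,s}$ with at most $c_f$ generators such that
\[
\big(n\mapsto p^{c_fJ}f(n+l)\big)\in\mathcal N+p^k\mathcal F_{k,s}\qquad\text{for all }|l|\leq J .
\]
\end{Lemma}

\begin{proof}
There are $P_0,\ldots,P_\mu\in\Z[X]$, with $P_\mu\neq0$, such that $\sum_{i=0}^\mu P_i(n)f(n+i)=0$ for all $n\in\Z$. Hence, for $n\in T_{k,s}$ and $t\in\Z$,
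\begin{equation}\label{eq:rec}
P_\mu(s+t)\,f(n+t+\mu)\equiv-\sum_{i<\mu}P_i(s+t)\,f(n+t+i)\pmod{p^k}.
\end{equation}
Apply Lemma \ref{lem:val}(a) to $P_\mu$, $s$ and $I=[-J,J]\cap\Z$, and let $I_0$ be the resulting subset. Let $\mathcal N$ be generated by the functions $n\mapsto f(n+l)$ with $-J\leq l<-J+\mu$ or $l-\mu\in I_0$. There are at most $\mu+\deg P_\mu$ of them. Put
\[
\pi_l=\prod_{t\in I\setminus I_0,\ t\leq l-\mu}P_\mu(s+t).
\]
By (\ref{eq:rec}) and induction on $l\in I$, the function $n\mapsto\pi_lf(n+l)$ lies in $\mathcal N+p^k\mathcal F_{k,s}$. Finally, $\ord_p\pi_l=O(J)$ uniformly in $p$ and $s$, by the choice of $I_0$.
\end{proof}

\begin{Proposition}\label{prop:class}
There are integers $R_0$ and $C_0$, depending only on $P$ and $Q$, with the following property. For $k=C_0\alpha$ and every $s\in\Z$, the module of restrictions to $T_{k,s}$ of the elements of $\mathcal K_\alpha$ is generated by $R_0$ elements.
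\end{Proposition}

\begin{proof}
Let $k\geq1$ and $g\in\mathcal M_\alpha$. The operator $z^i\partial_z^j$ is $z^{i-j}$ times an integer polynomial in $\theta$. So Proposition \ref{prop:gen} gives
\[
\delta_\alpha\,g(n)=\sum_{i=1}^\nu\sum_{|l|\leq c\alpha}L_{il}(n)\,f_i(n+l),\qquad L_{il}\in\Z[X].
\]
On $T_{k,s}$ we have $L_{il}(n)\equiv L_{il}(s)\bmod p^k$. Apply Lemma \ref{lem:shift} to each $f_i$, with $J=c\alpha$. We obtain a submodule $\mathcal N\subset\mathcal F_{k,s}$, independent of $g$ and with $R_0=\sum_ic_{f_i}$ generators, such that
\[
p^{c_3\alpha}\,g|_{T_{k,s}}\in\mathcal N+p^k\mathcal F_{k,s}.
\]
Here $c_3=c+c\max_ic_{f_i}$, which does not depend on $k$.

Now take $k=(c_3+1)\alpha$. Multiplication by $p^{c_3\alpha}$ is an injective map $\mathcal F_{k,s}/p^\alpha\to\mathcal F_{k,s}/p^k$. Every element of $\mathcal K_\alpha$ is the reduction of an element of $\mathcal M_\alpha$. So the module of restrictions embeds in the image of $\mathcal N$ in $\mathcal F_{k,s}/p^k$. Over the principal ideal domain $\Z_p$, a submodule of a module with $R_0$ generators also has $R_0$ generators.
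\end{proof}

\subsection{Construction of the matrices}

We now prove equation (\ref{eq:bounded}).

\begin{proof}
Let $k=C_0\alpha$ and $R=R_0+1$. For each class $s\bmod p^k$, put $g_{s,1}=a\bmod p^\alpha$, and choose $g_{s,2},\ldots,g_{s,R}\in\mathcal K_\alpha$ whose restrictions to $T_{k,s}$ generate the module of Proposition \ref{prop:class}. Define $v_i(n)=g_{s,i}(n)$ for $n\in T_{k,s}$.

If $n\in T_{k,s}$, then $pn+r\in T_{k,ps+r}$, and so $v_i(pn+r)=(\Lambda_rg_{ps+r,i})(n)$. By Lemma \ref{lem:stable}, $\Lambda_rg_{ps+r,i}\in\mathcal K_\alpha$. Its restriction to $T_{k,s}$ is therefore a linear combination of the $v_j$, with coefficients depending only on $i$, $r$ and $s$. These coefficients form the matrix $\Phi_r(s)$. Any $C\geq\max(R,C_0)$ is suitable.
\end{proof}

We now prove part (iii) of the theorem.

\begin{proof}
Each $f_i$ is annihilated by a non-zero element of some $\mathcal D_t$. The ring $\Q[z]\langle\partial_z\rangle$ has no zero divisors, so for $J\geq t$ the rank of $\mathcal D_Jf_i$ is at most $\binom{J+2}2-\binom{J-t+2}2\leq t(J+1)$. By Proposition \ref{prop:gen}, the finitely generated torsion-free group $\mathcal M_\alpha$ has rank $O(\alpha)$. Its subgroup $\sum_{j\leq\alpha}p^{j-1}\mathcal M_j$, and hence $\mathcal K_\alpha$, is thus generated by $O(\alpha)$ elements, uniformly in $p$. Adjoin $a\bmod p^\alpha$ to these generators. By Lemma \ref{lem:stable}, each $\Lambda_r$ acts on the resulting column by a constant matrix.
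\end{proof}

\section{Application: polynomial bounds for the number of states}

\subsection{Diagonals and algebraic series}

A $p$-automaton generates a sequence $u$ if it outputs $u(n)$ after reading the base $p$ digits of $n$. The digits can be read from either end. The two conventions define the same class of sequences, but in general the minimal numbers of states can differ exponentially. When the least significant digit is read first, one can take as states the distinct sequences
\begin{equation}\label{eq:kernel}
n\longmapsto u(p^en+r),\qquad e\geq0,\quad0\leq r<p^e ;
\end{equation}
see \cite[\S6.6]{AS}.

\begin{Corollary}\label{cor:auto}
Let $a$ be the diagonal (\ref{eq:diag}). There is a constant $C'$, depending only on $P$ and $Q$, such that for every prime power $m=p^\alpha$ with $p\nmid Q(0)$, and for each order of reading, $a\bmod m$ is generated by a $p$-automaton with at most $m^{C'}$ states.
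\end{Corollary}

\begin{proof}
(a) \emph{Most significant digit first.} After reading the digits of $n$, let the state be the pair $(n\bmod p^{C\alpha},\bv(n))$, with $\bv$ as in (\ref{eq:bounded}). That equation determines the state of $pn+r$ from the state of $n$ and the digit $r$. The output is $v_1(n)$. There are at most $m^{C+R}$ states.

(b) \emph{Least significant digit first.} We count the sequences (\ref{eq:kernel}) for $u=a\bmod m$. Let $k=C_0\alpha$. Fewer than $p^k$ pairs $(e,r)$ have $e<k$. If $e\geq k$, write $r=r'+p^{e-k}s$, with $0\leq r'<p^{e-k}$ and $0\leq s<p^k$. The sequence $g(n)=u(p^{e-k}n+r')$ lies in $\mathcal K_\alpha$, by Lemma \ref{lem:stable}, and
\[
u(p^en+r)=g(p^kn+s).
\]
For each $s$, Proposition \ref{prop:class} leaves at most $m^{R_0}$ possibilities for the right-hand side. In all there are at most $m^{C_0}+m^{C_0+R_0}\leq m^{C_0+R_0+1}$ sequences.
\end{proof}

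\begin{Corollary}\label{cor:alg}
Let $\sum a(n)z^n\in\Z[[z]]$ be algebraic over $\Q(z)$. There is a constant $C'$ such that for every prime power $m$, and for each order of reading, $a\bmod m$ is generated by an automaton with at most $m^{C'}$ states.
\end{Corollary}

\begin{proof}
By \cite{Fur}, $a$ is the diagonal of a fraction $P/Q$ with $Q(0)\neq0$. Corollary \ref{cor:auto} treats the primes not dividing $Q(0)$. For each of the finitely many other primes $p$, the theorem of Denef and Lipshitz \cite[Theorem 6.2]{DL}, applied over $\Z_{(p)}$, writes $a$ as the diagonal of another fraction $P'/Q'$ with $p\nmid Q'(0)$. Take the largest of the resulting constants.
\end{proof}

\begin{Remark}
An automaton has at least as many states as the sequence has values. The sequence $a(n)=n$ is the diagonal of $x_0x_1/(1-x_0x_1)^2$, and it takes $m$ values modulo $m$. So no bound $m^{o(1)}$ holds for all diagonals, or for all algebraic series.
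\end{Remark}

\end{document}
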